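\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem*{guess}{Conjecture}
\theoremstyle{definition}
\newtheorem{remar}[theor]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\ddb}{\frac{i}{2}\partial\bar\partial}

\begin{document}

\title[Radial Ricci-flat projectively induced metrics]{A short proof that radial Ricci-flat projectively induced metrics are flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loi, Salis and Zuddas proved that a radial Ricci-flat K\"ahler metric is flat if it is stable-projectively induced. We give a short proof which does not need stability (see Theorem \ref{main}). If such a metric, with potential $f(|z|^2)$, is projectively induced, then $e^f$ has nonnegative Taylor coefficients, and Pringsheim's theorem makes it an entire function. The Ricci-flat equation allows this only in the flat case. The same lemma shows that no multiple of a non-flat Taub--NUT metric is projectively induced (see Theorem \ref{taub}).
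\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which K\"ahler--Einstein metrics occur on complex submanifolds of projective space? The question is open, and it is especially delicate when the ambient dimension may be infinite. Let $\CP^N$, $N\le\infty$, carry the Fubini--Study form $\omega_{FS}=\ddb\log\sum_j|Z_j|^2$, where $\CP^\infty$ is the space of lines in $\ell^2(\C)$. A K\"ahler metric $g$ on a complex manifold $M$, with K\"ahler form $\omega$, is called \emph{projectively induced} if $\omega=\varphi^*\omega_{FS}$ for some holomorphic map $\varphi\colon M\to\CP^N$.

For finite $N$, the Einstein constant of a projectively induced K\"ahler--Einstein metric is positive if $M$ is compact (Hulin \cite{Hu}), or if there is a nonzero local real-holomorphic Killing field (Salis \cite{Sa}). For $N=\infty$ there are complete nonhomogeneous examples with negative Einstein constant \cite{LZ}, and every multiple of the flat metric on $\C^n$ is projectively induced \cite{Ca53}. For Einstein constant zero, Loi, Salis and Zuddas \cite{LSZ} proposed the following.

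\begin{guess}
Every projectively induced Ricci-flat K\"ahler metric is flat.
\end{guess}

Their main result \cite[Theorem 1.1]{LSZ} confirms this for metrics which are radial and stable-projectively induced. Here $g$ is \emph{radial} if it has local K\"ahler potentials of the form $f(|z|^2)$, where $|z|^2=|z_1|^2+\dots+|z_n|^2$ and the coordinate domain need not contain the origin. It is \emph{stable-projectively induced} if $\lambda g$ is projectively induced for every $\lambda$ in a neighbourhood of $1$, and so in particular for $\lambda=1$. Their theorem is therefore contained in the following one.

\begin{theor}\label{main}
Let $g$ be a radial Ricci-flat K\"ahler metric. If $g$ is projectively induced, then $g$ is flat.
\end{theor}

Both the proof in \cite{LSZ} and ours start from two facts. The first is that, for $n\ge2$, Ricci-flatness integrates to
$$(xf'(x))^n=ax^n+b,\qquad a>0,\quad x=|z|^2.$$
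The second is that the derivatives of $e^f$ are nonnegative when $g$ is projectively induced (see \cite[Corollary 2.3]{LSZ} and \cite[Lemma 3.1]{LSZ2}).

In \cite{LSZ} the second fact comes from Calabi's diastasis criterion \cite{Ca53} and a block decomposition of an infinite matrix. A negative derivative is then found near the left endpoint of the maximal domain of $f$. This takes one computation for $b<0$ and another for $b>0$, and the latter requires $b^{1/n}$ not to be an integer, which is why stability is assumed. The method is extended to radial K\"ahler--Einstein metrics in \cite[Theorem 1.4]{LSZ2}, again under stability.

Integer values were treated by Loi, Zedda and Zuddas \cite{LZZ2}. They showed that Calabi's Ricci-flat metrics on canonical bundles \cite{Ca79}, among them all multiples of the Eguchi--Hanson metric, are not projectively induced. Theorem \ref{main} is listed as open for $n>2$ in \cite[Example 4]{LSZ2}. However, the metrics with $b>0$ are local models of Calabi's metric over $\CP^{n-1}$, so the theorem can also be assembled from \cite{LSZ}, \cite{LZZ2} and Calabi's extension theorem. What we offer is thus a new proof, rather than a new statement.

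We do not look for a negative derivative. The second fact is obtained from Parseval's identity on a single disc. Pringsheim's theorem then shows that $e^f$ is entire, so $ax^n+b$ is the $n$-th power of a meromorphic function on $\C$, and this forces $b=0$. The argument uses neither the diastasis nor Calabi's theorems, and it treats all $b\ne0$ at once. The closest use of this principle that we know is in \cite[Proposition 3.1]{CLM}, where its analogue for characteristic functions, due to Lukacs and Sz\'asz, serves to construct immersions of tube domains.

The argument also applies to some non-radial metrics. LeBrun's Taub--NUT metrics $g_m$, $m\geq 0$, on $\C^2$ \cite{Le} are Ricci-flat, and non-flat for $m>0$. In \cite{LZZ1} it is proved that $\lambda g_m$ is not projectively induced when $m>\lambda/2$, and the same is conjectured for all $m>0$. We confirm this.

\begin{theor}\label{taub}
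For all $m>0$ and $\lambda>0$, the metric $\lambda g_m$ is not projectively induced.
\end{theor}

Section \ref{secdisc} contains the lemma on discs on which both results rest. Theorem \ref{main} is proved in Section \ref{secmain}, and Theorem \ref{taub} in Section \ref{sectaub}.

\section{Projectively induced discs with a radial potential}\label{secdisc}

The first half of the next proof is the diagonal part of Calabi's criterion \cite{Ca53}, obtained directly. The second half is Pringsheim's classical theorem \cite[\S7.21]{Ti}: if a power series with nonnegative coefficients has finite radius of convergence $R>0$, then $R$ is a singular point of its sum. We include its short proof.

\begin{lem}\label{entire}
Let $u$ be a real analytic, real-valued function on an open interval containing $[0,\infty)$. Suppose that a holomorphic map $\varphi$ from a disc centred at $0\in\C$ to $\CP^N$, $N\le\infty$, satisfies
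$$\varphi^*\omega_{FS}=\ddb\, u(|w|^2).$$
Then $e^u$ agrees on $[0,\infty)$ with an entire function.
\end{lem}

\begin{proof}
Put $F=e^u$. On a smaller disc $|w|^2<\delta$, write $\varphi=[\varphi_0:\varphi_1:\cdots]$ with the $\varphi_j$ holomorphic. The function $u(|w|^2)-\log\sum_j|\varphi_j(w)|^2$ is harmonic, so it equals $2\operatorname{Re}h$ with $h$ holomorphic. Expanding $e^h\varphi_j=\sum_k a_{jk}w^k$, we get
$$F(|w|^2)=\sum_j\Big|\sum_k a_{jk}w^k\Big|^2 .$$
Average this over the circle $|w|^2=t$. By Parseval's identity and Tonelli's theorem,
\begin{equation}\label{series}
F(t)=\sum_{k\ge0}c_kt^k\quad(0\le t<\delta),\qquad c_k=\sum_j|a_{jk}|^2\ge0.
\end{equation}

Let $R\ge\delta$ be the radius of convergence of this series. Since $F$ is real analytic, \eqref{series} holds on all of $[0,R)$, and it remains to show that $R=\infty$. Suppose that $R$ is finite. Differentiating \eqref{series} $l$ times and letting $t\uparrow R$ gives, by monotone convergence,
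$$\frac{F^{(l)}(R)}{l!}=\sum_{k\ge l}\binom kl c_kR^{k-l}.$$
As $F$ is analytic at $R$ and all terms are nonnegative, for small $s>0$ we have
$$F(R+s)=\sum_{l\ge0}s^l\sum_{k\ge l}\binom kl c_kR^{k-l}=\sum_{k\ge0}c_k(R+s)^k.$$
So the series converges at $R+s>R$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We first recall the standard integration of the radial Ricci-flat equation (cf.\ \cite{Ca79} and \cite[Lemma 3.1]{LSZ}).

\begin{lem}\label{ode}
Let $n\geq2$, and let $f(|z|^2)$ be the potential of a Ricci-flat K\"ahler metric $g$ on an open ball in $\C^n\setminus\{0\}$. On the interval swept out by $x=|z|^2$ we have $f'>0$ and
\begin{equation}\label{rf}
(xf'(x))^n=ax^n+b
\end{equation}
for some constants $a>0$ and $b\in\R$.
\end{lem}

\begin{proof}
The complex Hessian of a function $\phi(|z|^2)$ is $(\phi'\delta_{\alpha\beta}+\phi''\bar z_\alpha z_\beta)$. Its eigenvalues are $\phi'$, repeated $n-1$ times, and $(x\phi')'$. Taking $\phi=f$ gives $f'>0$ and $\det g=(f')^{n-1}(xf')'$. Now take $\phi=\log\det g$. Its Hessian vanishes by Ricci-flatness, so $\phi'=0$ and $\det g$ is a constant $a>0$. Hence $\big((xf')^n\big)'=nx^{n-1}\det g=nax^{n-1}$.
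\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In complex dimension one Ricci-flat means flat, so let $n\ge2$. Work in coordinates in which $g$ has potential $f(|z|^2)$. It is enough to show that $g$ is flat near each point $p\neq0$, since the curvature is continuous. Put $x_0=|p|^2>0$ and apply Lemma \ref{ode} on a small ball around $p$.

The polynomial $ax^n+b$ is positive at $x_0$ and increasing for $x>0$. So the formula $f'(x)=(ax^n+b)^{1/n}/x$ continues $f$ from a neighbourhood of $x_0$ to a real analytic function on an open interval containing $[x_0,\infty)$.

Choose a unit vector $v\in\C^n$ Hermitian-orthogonal to $p$. Then $|p+wv|^2=x_0+|w|^2$, so on a small disc $w\mapsto p+wv$ the metric has potential $f(x_0+|w|^2)$. We restrict the map into $\CP^N$ to this disc and apply Lemma \ref{entire} to $u(t)=f(x_0+t)$. This gives an entire function $F$ with $F=e^f$ on $[x_0,\infty)$. By \eqref{rf} and the identity theorem,
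$$\big(xF'(x)\big)^n=(ax^n+b)\,F(x)^n\qquad\text{for all }x\in\C,$$
and neither side is identically zero.

If $b\ne0$, then $ax^n+b$ has a simple zero in $\C$. At that point the order of vanishing of the left side is divisible by $n$, while that of the right side is congruent to $1$ modulo $n$. This is impossible because $n\ge2$. Therefore $b=0$, so $f'=a^{1/n}$ and $g$ is flat near $p$.
\end{proof}

\begin{remar}
If $M$ is connected, one radial chart suffices. Indeed, a projectively induced metric is real analytic, so it is flat as soon as it is flat on a nonempty open set.
\end{remar}

\begin{remar}
Conversely, the flat metric $g_0$ on $\C^n$ is stable-projectively induced. For every $\lambda>0$, the map with homogeneous coordinates $\sqrt{\lambda^{|j|}/j!}\,z^j$, where $j$ runs over all multi-indices, induces $\lambda g_0$ \cite{Ca53}.
\end{remar}

Away from its exceptional curve, the Eguchi--Hanson metric is locally radial, Ricci-flat and non-flat, with $xf'=\sqrt{x^2+1}$. Since the same three properties hold for its multiples, we recover a result of \cite{LSZ} and \cite{LZZ2}.

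\begin{corol}
No positive multiple of the Eguchi--Hanson metric is projectively induced.
\end{corol}

By contrast, the scalar-flat Simanca metric is projectively induced \cite[Theorem 1.3]{LSZ}. Its potential is $f=x+\log x$, and $e^f=xe^x$ is entire, as Lemma \ref{entire} requires.

\section{Proof of Theorem \ref{taub}}\label{sectaub}

The metric $g_m$ has K\"ahler potential $U+V+m(U^2+V^2)$, where $U,V\ge0$ are determined by
$$|z_1|^2=Ue^{2m(U-V)},\qquad |z_2|^2=Ve^{2m(V-U)}.$$
As in \cite{LZZ1}, we restrict it to a coordinate axis.

\begin{proof}[Proof of Theorem \ref{taub}]
On the line $z_2=0$ we have $V=0$, and $\lambda g_m$ has potential $u(|z_1|^2)$, where
$$u(t)=\lambda(U+mU^2),\qquad t=Ue^{2mU}.$$
The map $U\mapsto Ue^{2mU}$ is a real analytic diffeomorphism from $(-\frac1{2m},\infty)$ onto $(-\frac1{2me},\infty)$, so $u$ is real analytic on the latter interval. From $t\,\frac{dU}{dt}=\frac{U}{1+2mU}$ we get $tu'=\lambda U$.

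Suppose that $\lambda g_m$ is projectively induced. By Lemma \ref{entire}, $e^u$ agrees on $[0,\infty)$ with an entire function $F$, which is necessarily real on $\R$. The function $Y=tF'/(\lambda F)$ equals $U$ on $[0,\infty)$. By the identity theorem, $Ye^{2mY}=t$ on the connected open set $\C\setminus F^{-1}(0)$.

Choose a real $t<-\frac1{2me}$ with $F(t)\ne0$. Then $Y(t)$ is real and $Y(t)e^{2mY(t)}=t$. This is a contradiction, because $se^{2ms}\ge-\frac1{2me}$ for every real $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLM} M. Caib\u{a}r, A. Loi, R. Mossa, \emph{K\"ahler immersions of Calabi's tubes into complex space forms}, arXiv:2612.03954.

\bibitem{Ca53} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem{Ca79} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 269--294.

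\bibitem{Hu} D. Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings}, J. Geom. Anal. 10 (2000), 525--528.

\bibitem{Le} C. LeBrun, \emph{Complete Ricci-flat K\"ahler metrics on $\C^n$ need not be flat}, Proc. Sympos. Pure Math. 52, Part 2 (1991), 297--304.

\bibitem{LSZ} A. Loi, F. Salis, F. Zuddas, \emph{Two conjectures on Ricci-flat K\"ahler metrics}, Math. Z. 290 (2018), 599--613; arXiv:1705.03908 (numbering as on arXiv).

\bibitem{LSZ2} A. Loi, F. Salis, F. Zuddas, \emph{Extremal K\"ahler metrics induced by finite or infinite-dimensional complex space forms}, J. Geom. Anal. 31 (2021), 7842--7865; arXiv:2006.02101 (numbering as on arXiv).

\bibitem{LZ} A. Loi, M. Zedda, \emph{K\"ahler--Einstein submanifolds of the infinite dimensional projective space}, Math. Ann. 350 (2011), 145--154.

\bibitem{LZZ1} A. Loi, M. Zedda, F. Zuddas, \emph{Some remarks on the K\"ahler geometry of LeBrun's Ricci flat metrics on $\C^2$}, arXiv:1103.6158.

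\bibitem{LZZ2} A. Loi, M. Zedda, F. Zuddas, \emph{Ricci flat Calabi's metric is not projectively induced}, Tohoku Math. J. 73 (2021), 29--37.

\bibitem{Sa} F. Salis, \emph{A local symmetry forces positivity for projectively induced K\"ahler--Einstein metrics}, arXiv:2611.27345.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
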